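\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\KK}{\mathbb K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\sExt}{\mathcal Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
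\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\rep}{rep}

\title{Non-commutative deformation and smoothing of normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawamata showed that a $\mathbf Q$-Gorenstein smoothing of a cyclic quotient singularity turns the versal non-commutative deformation of a divisorial sheaf into a direct sum of orthogonal exceptional bundles.
We extend this theory to all smoothings of all normal projective surfaces with $H^2(\cO)=0$.
The parameter algebra, now possibly infinite dimensional, deforms flatly.
Its generic representations form a hereditary category of sheaves on the smooth fiber, whose numerical classes and Euler form we determine.
We also classify the simple reflexive sheaves on normal surfaces which generate right admissible subcategories, and deduce that Kawamata's hypotheses are necessary for his conclusion.
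\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a simple sheaf on a normal projective surface $X$.
Its iterated self-extensions form an abelian category $\cC_X$, which is governed by the versal non-commutative (NC) deformation $F$ of $A$ and its parameter algebra $R$.
We ask what becomes of these objects when $X$ is smoothed.

Kawamata \cite{K2} answered this when $H^{>0}(X,\cO_X)=0$, under three assumptions:
(a) $X$ has a singular point $P$ of type $\frac1{r^2s}(1,ars-1)$;
(b) $A$ is the ideal of a coordinate axis at $P$, and is invertible or dual invertible elsewhere;
(c) the smoothing is $\mathbf Q$-Gorenstein at $P$.
Then $F$ deforms to $\bigoplus_{i=1}^sE_i^{\oplus r}$, where the $E_i$ are mutually orthogonal exceptional bundles, each degenerating to $A^{\oplus r}$.
We remove (a) and (c) and relax (b).

A {\em smoothing} of $X$ is a flat projective morphism $\cX\to\Delta=\Spec k[[t]]$ with special fiber $X$ and smooth generic fiber.
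Let $Y$ be its fiber over an algebraic closure $\KK$ of $k((t))$.
A {\em model} of a sheaf $E$ on $Y$ is a flat coherent extension $\cE$ of $E$ over a finite base change of $\Delta$ such that $\cE|_X\in\cC_X$.
The sheaves which have a model form a full subcategory $\cC_Y\subset\operatorname{coh}Y$.
Assumption (b) is replaced by:

\begin{itemize}
\item[$(*)$] There is a subset $\Sigma\subset\Sing X$ such that $A$ is invertible or dual invertible at each point outside $\Sigma$.
For $P\in\Sigma$, the completed stalk $A_P$ is isomorphic either to the ideal of a smooth $\mathbf Q$-Cartier curve germ $C_P$ or to the maximal ideal.
\end{itemize}

This imposes nothing on $X$, since the ideal sheaf of $\Sing X$ always satisfies it.
Let $d_P$ be the coefficient of the different on $C_P$ in the first case, and $d_P=2$ in the second.
Let $\Cl(\cX,P)$ be the class group of $\hat\cO_{\cX,P}$, in the limit over finite base changes. Put
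\begin{gather*}
\epsilon=\chi(\cO_X)-\sum_{P\in\Sigma}d_P,\\
\Gamma=\Big\{(n,(\lambda_P))\in\mathbf Z\oplus\bigoplus_{P\in\Sigma}\Cl(\cX,P)\ \Big|\ \lambda_P|_X=n[A_P]\text{ for all }P\Big\}.
\end{gather*}

\begin{Thm}[Proposition \ref{good}, Theorems \ref{category}, \ref{classes}, \ref{Euler}]\label{main}
Let $X$ be a normal projective surface with $H^2(X,\cO_X)=0$, let $A$ be a torsion free sheaf of rank $1$, and let $\cX\to\Delta$ be any smoothing.
\begin{enumerate}
\item $\cC_Y$ is a hereditary abelian category of finite length, and the functor $D^b(\cC_Y)\to D^b(Y)$ is fully faithful.
The simple objects are stable sheaves.
Every object $E$ has a model with $\cE|_X\cong A^{\oplus\rank E}$, and $E$ is locally free if $A$ is divisorial.
\end{enumerate}
If $A$ satisfies $(*)$, then the following also hold.
\begin{enumerate}\setcounter{enumi}{1}
\item $F$ is pretilting, and $(R,F)$ extends to a pair $(\cR,\cF)$ flat over $\Delta$.
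The functor $\otimes_{\cR}\cF$ identifies $\cC_Y$ with the category of finite dimensional $\KK$-representations of $\cR$ which preserve a lattice.
\item The objects of $\cC_Y$ generate a subgroup isomorphic to $\Gamma$ in the numerical Grothendieck group of $Y$.
\item There is $\nu\in N^1(Y)_{\mathbf Q}$ such that, with $\xi(E)=c_1(E)/\rank E-\nu$,
\[
\chi(E,E')=\rank E\cdot\rank E'\cdot\big(\epsilon+\xi(E)\cdot(K_Y-\xi(E'))\big)
\]
for non-zero $E,E'\in\cC_Y$.
This form is symmetric if $\cX$ is $\mathbf Q$-Gorenstein along $\Sigma$.
The converse holds if $X$ is $\mathbf Q$-Gorenstein along $\Sigma$.
\item $\dim R<\infty$ if and only if $\epsilon>0$.
In this case $\dim R=1/\epsilon$ and $\cF|_Y\cong\bigoplus_{i=1}^sE_i^{\oplus r_i}$, where $s=\rank\Gamma$ and the $E_i$ form a strong exceptional collection of vector bundles with hereditary endomorphism algebra.
They are mutually orthogonal if $\cX$ is $\mathbf Q$-Gorenstein along $\Sigma$.
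\end{enumerate}
\end{Thm}

If the singularities are rational and $\Sigma=\Sing X$, then $\rank\Gamma-1$ is the total Milnor number (Remark \ref{Milnor}).
Thus (3) generalizes Kawamata's count of $s$ bundles of rank $r$, and (4) generalizes their orthogonality.

One would like to obtain a finite dimensional algebra and a semi-orthogonal decomposition for other singularities as well, if necessary from a sheaf of higher rank.
Our second theorem shows that no simple reflexive sheaf achieves this.
It has no hypothesis on the singularities or on the cohomology of $X$.

\begin{Thm}\label{converse}
Let $A$ be a simple reflexive sheaf on a normal projective surface $X$. The following are equivalent.
\begin{enumerate}
\item $\langle A\rangle$ is right admissible, i.e., $D^b(X)=\langle A^\perp,\langle A\rangle\rangle$.
\item $\dim R<\infty$, and $F$ is a pretilting vector bundle.
\item $H^p(X,\sEnd A)=0$ for $p>0$, and $A$ fails to be locally free at no more than one point.
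At such a point, $X$ is a cyclic quotient singularity $\frac1N(1,q)$ and $A\cong\cO(-C)\oplus\cO^{\oplus f}$ for a coordinate axis $C$, where $q=N-1$ if $f>0$.
\end{enumerate}
\end{Thm}

The proof also shows that (a), (b) and (c) follow from the conclusion of Kawamata's theorem, apart from the Du Val case $r=1$ and the trivial case $F=A$ (Corollary \ref{necessary}).

The bundles $E_i$ of \cite{K2} were first constructed by Hacking \cite{H} for $s=1$ and by Cho \cite{Cho} in general.
The closest result to Theorem \ref{main} is that of Tevelev and Urz\'ua \cite{TU}.
They obtain the decomposition in (5), with explicit ranks and quivers, for a cyclic quotient singularity and a sufficiently general smoothing in each component of its deformation space, assuming $H^2(X,T_X)=0$.
Lekili and Tevelev \cite{LT} compute the family of algebras for Wahl singularities.
The constructions in \cite{H,K2,TU} pass through birational models of $\cX$, which we do not use.
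For divisorial sheaves, the passage from (3) to (1) and (2) in Theorem \ref{converse} goes back to Karmazyn, Kuznetsov and Shinder \cite{KKS}, and $R$ is then the algebra of Kalck and Karmazyn \cite{KK}.
The new part is the converse.
Obstructions of a different kind, for Gorenstein varieties, are given in \cite{KPS,KKP}.

After collecting known facts in \S2, we construct NC deformations of finite projective dimension in \S3.
Theorem \ref{main} is proved in \S4 and Theorem \ref{converse} in \S5.
In \S6 we recover Kawamata's theorem and look at some non-cyclic singularities.
The base field is $k=\mathbf C$ throughout.

\section{Background}

\subsection{Notation}\label{notation}

For a closed point $P\in X$ we write $S_P=\hat\cO_{X,P}$, $\cS_P=\hat\cO_{\cX,P}$, and $G_P$ for the completed stalk of a sheaf $G$.
We drop $P$ from $S_P$ and $\cS_P$ when it is fixed.
The length of a module is denoted by $\ell$.
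An $S$-module is reflexive if and only if it is maximal Cohen-Macaulay.
A {\em divisorial} sheaf is a reflexive sheaf of rank $1$, and it is {\em dual invertible} at $P$ if it is isomorphic to $\omega_X$ there.
We write $\underline{\End}(B)$ for the quotient of $\End_S(B)$ by the maps which factor through free modules.

Pull-backs and intersection numbers of Weil divisors are those of Mumford.
Let $C\subset\Spec S$ be a smooth curve germ, with strict transform $\tilde C$ on a resolution $\pi:V\to\Spec S$.
The coefficient of the {\em different} is
\[
d(C)=\tilde C\cdot\big(\pi^*(K+C)-K_V-\tilde C\big).
\]
We use inversion of adjunction in the following form (\cite{Ko}, 16.6 and 17.6).
If $K+C$ is $\mathbf Q$-Cartier and $d(C)<1$, then $S$ is a cyclic quotient singularity $\frac1N(1,q)$ and $C$ is a coordinate axis.
For such a pair, $C$ has order $N$ in $\Cl(S)$ and $d(C)=1-1/N$.

\subsection{Derived categories}

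$\langle A\rangle$ is the smallest triangulated subcategory of $D^b(X)$ containing $A$.
It is {\em right admissible} if its inclusion has a right adjoint.
We need two facts.

(D1) Let $\cC$ be a full subcategory of coherent sheaves closed under kernels, cokernels and extensions.
Suppose that every class in $\Ext^p(G,G')$, for $G,G'\in\cC$ and $p\ge2$, is killed by some surjection onto $G$ in $\cC$.
Then $D^b(\cC)$ embeds fully faithfully in the derived category (\cite{BBD}, 3.1.16).

(D2) Let $X$ be projective, and let $H$ be a covariant cohomological functor from $D^b(X)$ to $k$-vector spaces with $\sum_i\dim H(G[i])<\infty$ for all $G$.
Then $H\cong\Hom(W,\bullet)$ for a perfect complex $W$ (\cite{Ro}, Corollary 7.51; see also \cite{Ne}).

\subsection{Versal NC deformations}\label{versal}

Let $\End(A)=k$.
The category $\cC_X$ of sheaves with a finite filtration whose quotients are isomorphic to $A$ is closed under kernels, cokernels and extensions, and $A$ is its only simple object.
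The number of quotients is called the {\em length}.
The category $\langle A\rangle$ consists of the complexes with cohomology sheaves in $\cC_X$.

Put $F_1=A$, and let $F_{j+1}$ be the universal extension of $F_j$ by copies of $A$.
The pro-sheaf $F=(F_j)$ is the versal NC deformation of $A$ (\cite{K1}, Theorem 4.8).
Its parameter algebra $R=\varprojlim\End(F_j)$ is complete and local, with maximal ideal $\fm$.
By construction $\varinjlim\Ext^1(F_j,A)=0$, so $F$ is the projective cover of $A$ among pro-objects of $\cC_X$.
Hence $M\mapsto M\otimes_RF$ is an equivalence
\[
\fmod R\cong\cC_X,
\]
where $\fmod R$ is the category of finite dimensional right modules (\cite{Ga}, Chapter IV; cf.\ \cite{To}, \S6).
It sends $R/\fm^j$ to $F_j$.
A non-zero projective object of $\fmod R$ surjects onto every $R/\fm^j$.
So $\cC_X$ has a non-zero projective object if and only if $\dim R<\infty$.

We call $F$ {\em pretilting} if $\varinjlim\Ext^p(F_j,A)=0$ for all $p>0$.
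When $\dim R<\infty$, this implies $\Ext^p(F,F)=0$ for $p>0$.

The same construction applies to $A$ regarded as a sheaf on $\cX$.
It gives a pro-sheaf $\cF=(\cF_j)$ and a local algebra $(\cR,\mathfrak M)$.
Multiplication by $t$ defines a central element of $\cR$.
The iterated extensions killed by $t$ are the objects of $\cC_X$, so $\cR/t\cR=R$ and $\cF_j/t\cF_j=F_j$.

\section{Non-commutative deformation on a normal surface}

In this section and the next, $A$ is a simple torsion free sheaf such that
\begin{equation}\label{H2}
H^2(X,\sEnd A)=0.
\end{equation}
If $\rank A=1$, then $\sEnd A=\cO_X$.
Let $U\subset X$ be the open set where $X$ is smooth and $A$ is locally free. Its complement is finite.

\subsection{From local to global}

\begin{Lem}\label{glue}
(1) If $\cN$ is a coherent sheaf such that $\cN|_U$ is an iterated extension of $\sEnd A|_U$, then $\Hom_U(\cN,\omega_U)=0$ and $H^2(X,\cN)=0$.

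(2) For $G,G'\in\cC_X$, the map $\Ext^p_X(G,G')\to\bigoplus_{P\notin U}\Ext^p_{S_P}(G_P,G'_P)$ is surjective for $p=1$ and bijective for $p\ge2$.

(3) For each $P\notin U$, let an iterated extension of $A_P$ of length $n$ be given.
Then these are the completed stalks of an object of $\cC_X$, compatibly with the filtrations.
\end{Lem}

\begin{proof}
Since $\omega_X$ is reflexive, Serre duality gives $H^2(X,\cN)^*=\Hom_U(\cN,\omega_U)$ for every coherent $\cN$.
So (1) follows from (\ref{H2}).
Applying (1) to $\sHom(G,G')$ in the local-to-global spectral sequence gives (2).
The case $p=1$ of (2) gives (3) by induction on $n$.
\end{proof}

Let $B,B'$ be $S$-modules which are locally free on the punctured spectrum, and let $M=M^0\supset\dots\supset M^n=0$ be a filtration with quotients $B$.
Define
\[
\delta(M,B')=\sum_{i=1}^n\ell\Big(\operatorname{Coker}\big(\Hom(M/M^i,B')\to\Hom(M^{i-1}/M^i,B')\big)\Big).
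\]
If $G\in\cC_X$ has length $n$, then filtering $\sHom(G,A)$ by the sheaves $\sHom(G/G^i,A)$ shows that
\begin{equation}\label{defect}
\chi(\sHom(G,A))=n\chi(\sEnd A)-\sum_P\delta(G_P,A_P).
\end{equation}

\subsection{Smooth curves and points}

\begin{Lem}\label{horseshoe}
Let $I\subset S$ be an ideal such that $S/I$ is regular of dimension $e\le1$.
Let $T$ be a Cohen-Macaulay module of dimension $e$ supported on $V(I)$, of length $n$ at the generic point.
Then there is a surjection $S^n\to T$ whose kernel is an iterated extension of $I$ of length $n$.
\end{Lem}

\begin{proof}
Let $T_i\subset T$ be the submodule killed by $I^i$.
Generators of $I^i$ embed $T/T_i$ in a direct sum of copies of $T$.
Hence $T_{i+1}/T_i$ is torsion free over $S/I$, and therefore free.
So $T$ is an iterated extension of $n$ copies of $S/I$.
Apply the horseshoe lemma to $0\to I\to S\to S/I\to0$.
\end{proof}

If $I$ defines a curve $C$ with $NC=\operatorname{div}(g)$, then taking $T=S/(g)$ shows that $S^N$ is an iterated extension of $I$.
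If $I$ is the maximal ideal, then the quotient of $S$ by a system of parameters gives an iterated extension of projective dimension $1$.

\begin{Lem}\label{different}
Let $\rank A=1$, and let $A_P$ be the ideal of a smooth $\mathbf Q$-Cartier curve $C$ or the maximal ideal.
If $M$ is an iterated extension of $A_P$ of length $n$ and projective dimension at most $1$, then
\[
\delta(M,A_P)+\ell(\Ext^1(M,A_P))=nd_P.
\]
In particular $d_P\ge0$.
\end{Lem}

\begin{proof}
We may resolve the other singular points and make $A$ invertible outside $P$, since this preserves $H^2(\cO_X)=0$.
Take $G\in\cC_X$ with $G_P=M$.
By (\ref{defect}), we have to prove $\chi(G,A)=n(\chi(\cO_X)-d_P)$.

Let $\pi:\tilde X\to X$ be a resolution of $P$, and write $A^{**}=\cO_X(D)$.
Let $(B,D')$ be $(\cO_X,0)$ or $(A,D)$.
Up to a multiple of the class of $P$, the class of $B$ is $R\pi_*L$ for a line bundle $L$ which agrees with $B$ outside $P$.
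The projection formula and Riemann-Roch on $\tilde X$ give
\[
\chi(Q\otimes^{\mathbb L}B)=n\chi(B)+c_1(Q)\cdot(D'-K_X/2)+\operatorname{ch}_2(\mathbb L\pi^*Q)
\]
for any perfect complex $Q$ of rank $n$.
Apply this to $G$ with $B=\cO_X$, and to the derived dual of $G$ with $B=A$.
Since $c_1(G)=nD$ and $\chi(G)=n\chi(A)$, subtraction gives
\[
\chi(G,A)/n=2\chi(A)-\chi(\cO_X)-D\cdot(D-K_X).
\]
If $A_P$ is the maximal ideal, then $D$ is Cartier and the right hand side is $\chi(\cO_X)-2$.

In the other case choose $L$ equal to $\cO(-\tilde C)$ over $\Spec S$.
Since $S\to\cO_{\tilde C}$ is surjective, we have $\pi_*L=A$ and $R^1\pi_*L\cong R^1\pi_*\cO_{\tilde X}$.
Put $y=\pi^*C-\tilde C$ and $\kappa=K_{\tilde X}-\pi^*K_X$, so that $L\equiv\pi^*D+y$. Then
\[
2\chi(A)-2\chi(\cO_X)=L\cdot(L-K_{\tilde X})=D\cdot(D-K_X)+y\cdot(y-\kappa),
\]
and $y\cdot(y-\kappa)=-\tilde C\cdot(y-\kappa)=-d(C)$.
\end{proof}

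\subsection{The pretilting property}

Call $G\in\cC_X$ {\em good} if, at each point $P$, either $G_P$ has projective dimension at most $1$ or $A$ is dual invertible.
At a point of the second kind, every object of $\cC_X$ is a direct sum of copies of $\omega_X$, because $\sExt^{>0}(\omega_X,\omega_X)=0$.
By Lemma \ref{glue}, a good $G$ satisfies $\Ext^p(G,G')=0$ for all $G'\in\cC_X$ and $p\ge2$.

\begin{Prop}\label{good}
Suppose that there is a good object $G_0$ of length $n_0>0$.

(1) $F$ is pretilting, and $D^b(\fmod R)\cong\langle A\rangle$.

(2) $\dim R<\infty$ if and only if $b:=\chi(G_0,A)>0$. In this case $G_0\cong F^{\oplus b}$ and $\dim R=n_0/b$.

If $A$ satisfies $(*)$, then such a $G_0$ exists, and $b=n_0\epsilon$.
\end{Prop}

\begin{proof}
(1) We show by induction on the length that every $G\in\cC_X$ is a quotient of a good object.
Write $0\to G_1\to G\to A\to0$, and let $H_1\to G_1$ be a surjection with $H_1$ good.
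Pull the extension back along a surjection $G_0\to A$.
Since $\Ext^2(G_0,\bullet)$ vanishes on $\cC_X$, the resulting class lifts to $\Ext^1(G_0,H_1)$.
The corresponding extension is good and surjects onto $G$.

The equivalence now follows from (D1).
If $H\to F_j$ is a surjection with $H$ good, then $F_{j'}\to F_j$ factors through $H$ for $j'\gg0$.
Hence $F$ is pretilting.

(2) Write $G_0=M\otimes_RF$, and let $I_j\in\cC_X$ correspond to the $k$-dual of $R/\fm^j$. Then
\[
b\dim R/\fm^j=\chi(G_0,I_j)\le\dim\Hom(G_0,I_j)=\dim M/M\fm^j\le n_0.
\]
So $b>0$ implies $\dim R<\infty$.
Conversely, let $\dim R<\infty$.
By (1) we have $\Ext^2_R(M,k)=0$.
A module of finite projective dimension over a finite dimensional local algebra is free.
So $G_0$ is a direct sum of copies of $F$, and their number is $b$ because $\chi(F,A)=1$.

Under $(*)$, take direct sums of the modules constructed after Lemma \ref{horseshoe} so that their lengths agree, and glue them by Lemma \ref{glue}.
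The value of $b$ is given by (\ref{defect}) and Lemma \ref{different}.
\end{proof}

\section{Main theorem: arbitrary smoothings}

\subsection{The category on the smooth fiber}

A {\em lattice} is a right module over $\cR\otimes_{k[[t]]}k[[u]]$, for some finite extension $t=u^m$, which is free of finite rank over $k[[u]]$.
Let $\rep\cR$ be the category of $\cR\otimes_{k[[t]]}\KK$-modules of the form $M\otimes_{k[[u]]}\KK$ for a lattice $M$.
It is closed under submodules and quotients, so it is abelian of finite length.

\begin{Thm}\label{category}
Assume (\ref{H2}).

(1) $\cC_Y$ is closed under kernels, cokernels and extensions in $\operatorname{coh}Y$, and $\otimes_{\cR}\cF$ gives an equivalence $\rep\cR\cong\cC_Y$.

(2) $\Ext^2_Y(E,E')=0$ for $E,E'\in\cC_Y$.
Hence $D^b(\cC_Y)\to D^b(Y)$ is fully faithful and $\cC_Y$ is hereditary.

(3) Every $E\in\cC_Y$ has a model whose restriction to $X$ is a direct sum of copies of $A$.
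If $A$ is reflexive, then models are maximal Cohen-Macaulay and $E$ is locally free.

(4) If $\rank A=1$, then the simple objects of $\cC_Y$ are Gieseker stable for every polarization of $\cX$.

(5) If $F$ is pretilting, then $\cR$ is flat over $k[[t]]$.
\end{Thm}

\begin{proof}
(1) For a lattice $M$, the sheaves $(M/t^jM)\otimes_{\cR}\cF$ form a flat formal sheaf with an action of $u$.
By Grothendieck's existence theorem it comes from a model.
Conversely, if $\cE$ is a model, then each $\cE/t^j\cE$ is an iterated extension of $A$ on $\cX$, and the limit of the corresponding modules is a lattice.
So lattices and models over $k[[u]]$ form equivalent exact categories, compatibly with base change.
Every exact sequence in $\rep\cR$ comes from an exact sequence of lattices.
Tensoring with $\KK$, we therefore get an exact fully faithful functor $\rep\cR\to\operatorname{coh}Y$ with image $\cC_Y$.
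Finally, after a base change and a rescaling, any class in $\Ext^1_Y(E,E')$ comes from an extension of models, and such an extension is again a model.

(2) Otherwise Serre duality gives a non-zero map $E'\to E\otimes\omega_Y$.
Make a base change so that this map and models $\cE,\cE'$ are defined.
Along $U$, the family is smooth and the models are locally free.
After multiplication by a suitable power of the parameter, the map extends across $U$ with non-zero restriction $\cE'|_U\to\cE|_U\otimes\omega_U$.
This contradicts Lemma \ref{glue} (1).
The rest follows from (D1).

(3) Let $M$ be a lattice of rank $n$ over $k[[u]]$.
Lift a basis adapted to a composition series of $M/uM$ to a basis $e_1,\dots,e_n$.
For $a\in\mathfrak M$ we have $e_ja=\sum_ia_{ji}e_i$, where $u$ divides $a_{ji}$ for $i\ge j$.
Put $u=v^n$.
In the basis $v^je_j$, the entries $a_{ji}v^{j-i}$ are all divisible by $v$.
So this basis spans a lattice whose reduction is $k^n$, and the corresponding model restricts to $A^{\oplus n}$.
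If $A$ is reflexive, then a model has depth $3$ at the closed points. This gives the second assertion.

(4) The objects of $\cC_X$ are the semistable sheaves all of whose stable factors are $A$.
Let $E$ be simple, and let $E''$ be a non-zero torsion free quotient whose reduced Hilbert polynomial is at most that of $A$.
After a base change it extends to a flat quotient $\cE''$ of a model $\cE$.
As $\cE|_X$ is semistable, the reduced Hilbert polynomials are equal, and $\cE''|_X$ is semistable with stable factors $A$.
Thus $E''\in\cC_Y$, and $E''=E$.

(5) Let $T_j$ be the kernel of $t$ on $\cF_j$.
The derived restriction of $\cF_j$ to $X$ has cohomology sheaves $F_j$ and $T_j$ in degrees $0$ and $-1$.
This gives exact sequences
\[
\Ext^1_{\cX}(\cF_j,A)\to\Hom(T_j,A)\to\Ext^2_X(F_j,A),
\]
so $\varinjlim\Hom(T_j,A)=0$.
The kernel of $t$ on $\cR$ is the inverse limit of the finite dimensional modules corresponding to the $T_j$.
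If it were non-zero, then for some $j$ the images of $T_{j'}\to T_j$ would stabilize to a non-zero object.
A surjection from this object to $A$ would give a non-zero element of the direct limit.
\end{proof}

\subsection{Construction of sheaves}

The next lemma holds for any flat projective deformation of $X$ over $\Delta$.

\begin{Lem}\label{lift}
Let $G\in\cC_X$.
For each $P\notin U$, let $\mathcal G_P$ be a finite $\cS_P$-module which is a flat deformation of $G_P$.
Then $G$ has a flat deformation on $\cX$ with completed stalks $\mathcal G_P$.
\end{Lem}

\begin{proof}
Suppose that the deformation and the isomorphisms with the $\mathcal G_P$ are constructed modulo $t^j$.
The obstruction to the next lifting lies in $\Ext^2_X(G,G)$.
It maps to the local obstructions, which are zero, so it vanishes by Lemma \ref{glue} (2).
The liftings form a torsor under $\Ext^1_X(G,G)$, which surjects onto the sum of the local groups.
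So one of them extends the given isomorphisms.
Now apply the existence theorem.
\end{proof}

For the rest of this section we assume $(*)$.
We make finite base changes without changing the notation.

\begin{Lem}\label{vanishing}
Let $\cM$ be a divisorial sheaf on $\cX$ which is invertible outside $\Sigma$ and whose restriction to $U$ is trivial.

(1) $\cM_Y\cdot\cN_Y=0$ for every divisorial sheaf $\cN$ on $\cX$ which is invertible along $\Sigma$.

(2) The conditions $\cM_Y^2=0$, $\cM_Y\equiv0$, and that $\cM$ is invertible, are equivalent.
\end{Lem}

\begin{proof}
The sheaf $\cM|_X$ is torsion free with trivial reflexive hull.
So it is an ideal of some finite colength $l$, cosupported in $\Sigma$.
The sheaf $\cM\otimes\cN$ is locally isomorphic to $\cM$ or to $\cN$, hence flat over $\Delta$.
Computing on $X$, we get
\[
\chi(\cM_Y\otimes\cN_Y)-\chi(\cN_Y)=-l=\chi(\cM_Y)-\chi(\cO_Y),
\]
and Riemann-Roch gives (1).
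If $\cM$ is invertible, then $\cM_Y^2=0$ by (1).
If $\cM_Y^2=0$, then $\cM_Y\equiv0$ by the Hodge index theorem and (1) for an ample $\cN$.
If $\cM_Y\equiv0$, then $l=0$, so $\cM$ is invertible.
\end{proof}

For $E\in\cC_Y$, let $\lambda_P(E)\in\Cl(\cX,P)$ be the class of the determinant of a model.
It is independent of the model because $X$ is a principal prime divisor.

\begin{Thm}\label{classes}
The map $(\rank,(\lambda_P)):K_0(\cC_Y)\to\Gamma$ is surjective.
Its kernel consists of the classes which are numerically trivial on $Y$.
\end{Thm}

\begin{proof}
The image lies in $\Gamma$, since a model of rank $n$ has determinant $A^{\otimes n}$ on $U$.
We also have $\chi(E)=\chi(A)\rank E$.
So a class of rank $0$ has Euler characteristic $0$, and its determinant on $\cX$ satisfies the hypothesis of Lemma \ref{vanishing}.
Part (2) of that lemma gives the description of the kernel.

Fix $N>0$ such that all the $NC_P$ are principal, and let $(n,\lambda)\in\Gamma$.
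We show that $(n',\lambda)$ is the class of an object of $\cC_Y$ for $n'=n+jN$ and $j\gg0$.
Subtracting the class $(jN,0)$, obtained in the same way, then proves surjectivity.
By Lemmas \ref{glue} and \ref{lift}, it suffices to find at each $P\notin U$ a flat deformation of an iterated extension of $A_P$ of length $n'$, with determinant $\lambda_P$ if $P\in\Sigma$.
For $P\notin\Sigma$ take a direct sum of copies of $\cO_{\cX}$ or $\omega_{\cX}$.

Suppose that $A_P$ is the ideal of $C$, with $NC=\operatorname{div}(g)$.
Let $\mathcal L$ be a divisorial $\cS$-module of class $-\lambda_P$.
Then $\mathcal L/t\mathcal L$ is a submodule of finite colength in $\cO(nC)$, so it contains $g^j$ for $j\gg0$.
A lifting of $g^j$ to $\mathcal L$ defines an effective divisor $\mathcal D$ which restricts to $n'C$ on the punctured spectrum of $S$.
Let $\mathcal T$ be the direct sum of the normalizations of the components of $\mathcal D$, repeated according to their multiplicities.
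It is a Cohen-Macaulay module of dimension $2$ on which $t$ is injective.
Hence $T=\mathcal T/t\mathcal T$ is Cohen-Macaulay of dimension $1$, with cycle $n'C$.
Lift the surjection of Lemma \ref{horseshoe} to a surjection $\cS^{n'}\to\mathcal T$.
Its kernel is a deformation as required, with determinant $-\mathcal D=\lambda_P$.

Suppose that $A_P$ is the maximal ideal.
After a base change, $\Spec\cS\to\Delta$ has a section.
Its ideal $\mathcal I$ is a flat deformation of $A_P$ with trivial determinant, which settles the case $\lambda_P=0$.
Otherwise let $\mathcal L$ have class $\lambda_P$.
Then $\mathcal L/t\mathcal L$ is an ideal $J\subset S$ of finite colength $l>0$.
By Lemma \ref{horseshoe} for $T=S/J$, the module $J\oplus S^{l-1}$ is an iterated extension of $A_P$.
So we can take $\mathcal L\oplus\cS^{l-1}\oplus\mathcal I^{\oplus(n'-l)}$.
\end{proof}

\begin{Rem}\label{Milnor}
Suppose that the singularities are rational and $\Sigma=\Sing X$.
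The groups $\Cl(S_P)$ are finite, so some multiple of any divisor on $\cX$ has the same local classes as an element of $K_0(\cC_Y)$ of rank $0$.
Line bundles on $X$ extend to $\cX$ because $H^2(\cO_X)=0$.
By Lemma \ref{vanishing}, $N^1(Y)_{\mathbf Q}$ is the orthogonal sum of $N^1(X)_{\mathbf Q}$ and the rank $0$ part of $\Gamma_{\mathbf Q}$.
Thus $\rank\Gamma-1=\rho(Y)-\rho(X)=b_2(Y)-b_2(X)$, which is the sum of the Milnor numbers.
\end{Rem}

\subsection{The Euler form}

Fix a good object $G_0$ of rank $n_0>0$.
It deforms locally: at a point where its projective dimension is at most $1$, we lift an injective presentation matrix.
By Lemma \ref{lift} it extends to a model $\cE_0$ of some $E_0\in\cC_Y$.
Put $\nu=c_1(E_0)/n_0$.

\begin{Thm}\label{Euler}
With this $\nu$, assertions (4) and (5) of Theorem \ref{main} hold.
\end{Thm}

\begin{proof}
(4) Let $E$ have rank $n$ and model $\cE$, and put $\xi=\xi(E)$.
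The complex $\mathbb R\sHom(\cE_0,\cE)$ is bounded, and its formation commutes with restriction to the fibers.
So $\chi(E_0,E)=\chi(G_0,\cE|_X)=n_0n\epsilon$ by Proposition \ref{good}.
Write $\operatorname{ch}(E)=ne^{\nu+\xi}(1-\beta(E))$ with $\beta(E)$ of codimension $2$, and similarly for $E'$.
Riemann-Roch reads
\[
\frac{\chi(E,E')}{nn'}=\chi(\cO_Y)+\frac12(\xi'-\xi)\cdot(\xi'-\xi-K_Y)-\beta(E)-\beta(E').
\]
The pairs $(E_0,E_0)$ and $(E_0,E)$ give
\[
\epsilon=\chi(\cO_Y)-2\beta(E_0),\qquad\beta(E)=\beta(E_0)+\tfrac12\xi\cdot(\xi-K_Y).
\]
Substitution yields the formula.
Since $\xi(E_0)=0$, the form is symmetric if and only if $K_Y\cdot\xi(E)=0$ for all $E$.

The class $nn_0\xi(E)$ is that of a sheaf $\cM$ as in Lemma \ref{vanishing}.
So $K_Y\cdot\xi(E)=0$ if $K_{\cX}$ is $\mathbf Q$-Cartier along $\Sigma$.
Conversely, assume that the form is symmetric and that $mK_X$ is Cartier along $\Sigma$.
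By Theorem \ref{classes}, there is a class of rank $0$ whose determinant $\cM$ is isomorphic to $\cO(mK_{\cX})$ at every $P\in\Sigma$.
Lemma \ref{vanishing} (1) gives $\cM_Y^2=mK_Y\cdot\cM_Y$.
This is zero, because $\cM_Y$ is a combination of classes $\xi(E)$.
So $\cM$ is invertible and $mK_{\cX}$ is Cartier along $\Sigma$.
This property descends along the base change.

(5) The criterion and the value of $\dim R$ are in Proposition \ref{good}.
Let $\epsilon>0$.
As $\chi(\cO_X)\le1$ and all $d_P\ge0$, no $d_P$ equals $2$, so $A$ is divisorial.
By Theorem \ref{category}, $\cR$ is free of finite rank over $k[[t]]$, $\cF$ is a model, and $\cC_Y$ is the category of all finite dimensional modules over $\cR\otimes\KK=\End(\cF|_Y)$.
This algebra is hereditary, hence Morita equivalent to the path algebra of a quiver without oriented cycles.
Its indecomposable projective modules give the strong exceptional collection $(E_i)$.
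The Euler form is unimodular, so their number is $\rank\Gamma$ by Theorem \ref{classes}.
If the form is symmetric, then any arrow would come with an arrow in the opposite direction.
So there are no arrows, the $E_i$ are mutually orthogonal, and $r_i=\rank E_i$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{Rem}
A projective family over a complex disk gives a smoothing in our sense by completion.
If $\epsilon>0$, then $F$ extends over a small disk (\cite{K2}, \S2), and the endomorphism algebra of the extension is finite over $\mathbf C\{t\}$ with completion $\cR$.
Its generic simple and projective modules are defined over some $\mathbf C\{t^{1/m}\}$.
So the bundles in (5) and their models exist over a disk too.
\end{Rem}

\section{Main theorem: the converse}

In this section $A$ is a simple reflexive sheaf of any rank. No smoothing is assumed to exist.

\subsection{Consequences of finite dimensionality}

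\begin{Lem}\label{bound}
Assume (\ref{H2}) and $\dim R<\infty$.
Then $H^1(\sEnd A)=0$, and $\sum_P\delta(G_P,A_P)\le n-1$ for every $G\in\cC_X$ of length $n>0$.
\end{Lem}

\begin{proof}
The $k$-dual of $R$ gives an injective object $I$ of $\cC_X$, so $H^1(\sHom(G,I))\subset\Ext^1(G,I)=0$.
Choose a surjection $I\to A$.
The induced map $\sHom(G,I)\to\sHom(G,A)$ has cokernel of finite length, and its kernel has no $H^2$ by Lemma \ref{glue}.
Hence $H^1(\sHom(G,A))=0$.
For $G=A$ this is the first assertion.
In general it gives $\chi(\sHom(G,A))=\dim\Hom(G,A)\ge1$, and we apply (\ref{defect}).
\end{proof}

We call an $S$-module $B$ a {\em syzygy} if it is non-zero, has no free summand, and fits in an exact sequence $0\to B\to S^a\to Q\to0$ with $Q$ reflexive.
We study such modules on a resolution, following the method of Artin-Verdier \cite{AV} and Esnault \cite{Es}.
For rational singularities they are known to be duals of Wunram's special modules (\cite{IW}).

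\begin{Lem}\label{resolution}
For a syzygy $B$, there are a resolution $V\to\Spec S$, whose reduced exceptional divisor $Z$ has simple normal crossings, and a subbundle $L\subset\cO_V^a$ such that:

(1) $H^0(L)=B$ and $H^0(L^*)=B^*$.

(2) $H^1(L)\to H^1(\cO_V)^a$ is injective.

(3) $L^*$ is generated by global sections, and $c_1(L^*)\cdot Z>0$.
\end{Lem}

\begin{proof}
We may assume that the components of $B\to S^a$ generate $B^*$, since adding components replaces $Q$ by an extension of $Q$ by a free module.
On the punctured spectrum $B$ is a subbundle of $S^a$, so it defines a map to a Grassmannian.
Choose $V$ so that this map extends, and let $L$ be the resulting subbundle.
The module $H^0(\cO_V^a/L)$ is torsion free and contains the reflexive module $Q$ with finite colength, so it equals $Q$.
This gives (2) and $H^0(L)=B$.
The sections of $L^*$ include the generators of $B^*$, so $H^0(L^*)=B^*$.
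If $c_1(L^*)\cdot Z=0$, then the map to the Grassmannian is constant on $Z$.
Then a linear projection trivializes $L$, and $B$ is free, a contradiction.
\end{proof}

\begin{Prop}\label{rational}
Assume (\ref{H2}) and $\dim R<\infty$.
If $A_P=B\oplus S^f$ with $B$ a syzygy, then $P$ is a rational singularity.
\end{Prop}

\begin{proof}
Take $V,Z,L$ as above, where $V$ is induced by a resolution $\tilde X\to X$.
We first show that the surjection $H^1(\cO_V)\to H^1(\cO_Z)$ is bijective.
The sheaf $\cO_X$ is a direct summand of $\sEnd A$, so $H^2(\cO_X)=0$.
By the Leray spectral sequence, $H^1(\cO_{\tilde X})\to H^1(\cO_V)$ is surjective.
By Hodge theory, any $\eta\in H^1(\cO_V)$ therefore comes from some $\gamma\in H^1(\tilde X,\mathbf R)$.
The map $H^1(Z,\mathbf R)\to H^1(\cO_Z)$ is injective, since this is so for the part coming from the dual graph and for each component.
So if $\eta|_Z=0$, then $\gamma$ vanishes on $Z$, hence on a neighborhood of $Z$, and $\eta=0$.
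Together with Lemma \ref{resolution} (2), this gives
\[
H^1(L)\cong H^1(L|_Z).
\]

Suppose that $P$ is not rational, and take $0\ne\eta\in H^1(\cO_Z)$.
The sections of $L|_Z\subset\cO_Z^a$ are constant vectors.
Hence $L|_Z=\cO_Z^e\oplus L'$ with $H^0(L')=0$, and $L'\ne0$ by Lemma \ref{resolution} (3).
Deform $L|_Z$ over $k[t]/(t^n)$ by keeping $\cO_Z^e$ fixed and twisting $L'$ by the line bundle $\exp(t\eta)$.
Since $H^2$ vanishes for all coherent sheaves on $V$, deformations of $L$ are unobstructed and $H^1(\sEnd L)\to H^1(\sEnd L|_Z)$ is surjective.
So these deformations lift to a compatible system of deformations $L_n$ of $L$.
We have $h^0(L_n|_Z)=ne$, and therefore
\[
h^1(L_n)\ge h^1(L_n|_Z)=n\,h^1(L|_Z)=n\,h^1(L).
\]
This forces the connecting maps of the sequences $0\to L\to L_n\to L_{n-1}\to0$ to vanish.
Hence the modules $H^0(L_n)$ form a flat deformation of $B$ over $k[[t]]$.

The deformation $\det L_2$ has a class in $H^1(\cO_V)$ which restricts to $\rank(L')\eta\ne0$ on $Z$.
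This class remains non-zero on $V\setminus Z$, because $H^1_Z(\cO_V)=0$ by Grauert-Riemenschneider vanishing.
So our deformation of $B$ is non-trivial to first order.
The determinant is unchanged by adding $S^f$.
By Lemma \ref{lift} for the trivial family, $A$ has a deformation over $k[[t]]$ which is non-trivial to first order.
By versality $R$ surjects onto every $k[t]/(t^n)$, a contradiction.
\end{proof}

\begin{Prop}\label{curve}
Let $S$ be a rational singularity and $B$ a syzygy.
Then $\dim\underline{\End}(B)\ge\rank B$.
If $\rank B=1$, then $B$ is isomorphic to the ideal of a smooth curve.
\end{Prop}

\begin{proof}
We have $H^1(L)=0$ by Lemma \ref{resolution}, and $H^1$ vanishes for every globally generated sheaf on $V$.
Let $L_0\subset L$ be the subsheaf generated by $B=H^0(L)$, and put $T=L/L_0$.
Then $H^0(T)=H^1(T)=0$.
As $B$ has no free summand, all its elements vanish on $Z$.
Thus $T$ surjects onto $L|_Z$, and its cycle satisfies $[T]\ge\rank(B)Z$.
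The endomorphisms of $B$ which factor through free modules lie in $H^0(L^*\otimes L_0)$, by Lemma \ref{resolution} (1).
Since $H^0(L^*\otimes L)\subset\End(B)$ and $H^1(L^*\otimes L_0)=0$, we get
\[
\dim\underline{\End}(B)\ge h^0(L^*\otimes T)\ge\chi(L^*\otimes T)=c_1(L^*)\cdot[T]\ge\rank B.
\]

If $\rank B=1$, then a general section of $L^*$ vanishes on a non-empty disjoint union $\tilde C$ of smooth curve germs transversal to $Z$.
Since $H^1(L)=0$, the sequence $0\to B\to S\to H^0(\cO_{\tilde C})\to0$ is exact.
So $S/B$ is a regular local ring of dimension $1$.
\end{proof}

Thus, at a rational singularity, a non-invertible divisorial sheaf has a locally free iterated extension if and only if it is the ideal of a smooth curve.
This accounts for the curves in condition $(*)$.

\begin{Prop}\label{cyclic}
Assume (\ref{H2}) and $\dim R<\infty$.
Suppose that $A_P=B\oplus S^f$, where $B$ is a syzygy of rank $1$.
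Then $S$ is a cyclic quotient singularity, $B$ is the ideal of a coordinate axis, and $S$ is Gorenstein if $f>0$.
There is at most one such point $P$.
\end{Prop}

\begin{proof}
By Propositions \ref{rational} and \ref{curve}, $S$ is rational and $B$ is the ideal of a smooth curve $C$.
The group $\Cl(S)$ is finite. Let $N$ be the order of $C$.
Then $M=S^N$ is an iterated extension of $B$.
Lemma \ref{different}, applied to the divisorial sheaf $\det A$, gives $\delta(M,B)=Nd(C)$.
Take $G\in\cC_X$ of length $N$ with $G_P=M\oplus S^{fN}$.
Lemma \ref{bound} gives
\[
Nd(C)+f\delta(M,S)\le N-1.
\]
So $d(C)<1$, and \S\ref{notation} gives the first two assertions and $d(C)=1-1/N$.

If $f>0$, then $\delta(M,S)=0$.
So $\Hom(M,S)\to\Hom(M^1,S)$ is surjective, since it is surjective on the graded pieces.
As $M$ is free, we get $\Ext^2(\cO_C,S)=\Ext^1(B,S)=0$.
The module $\Ext^1(\cO_C,S)=B^*/S$ is free of rank $1$ over $\cO_C$.
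The sequence $0\to\cO_C\to\cO_C\to k\to0$ now gives $\Ext^2(k,S)=k$, so $S$ is Gorenstein.

If there were two such points, with orders $N,N'\ge2$, we could take $G$ of length $NN'$ which is free at both.
Its two terms $\delta$ would each be at least $NN'/2$, contradicting Lemma \ref{bound}.
\end{proof}

\subsection{Admissible subcategories}

\begin{proof}[Proof of Theorem \ref{converse}]
(3) $\Rightarrow$ (2). If $A$ is locally free, then it is exceptional and $F=A$.
Otherwise let $M=S^N$ be the iterated extension of $\cO(-C)$, and take a locally free $G\in\cC_X$ with $G_P=M\oplus S^{fN}$.
If $f>0$, then $S$ is Gorenstein, so $\Hom(\bullet,S)$ is exact on reflexive modules and $\delta(M,S)=0$.
Hence $\chi(G,A)=N-(N-1)=1$ by (\ref{defect}) and Lemma \ref{different}.
By Proposition \ref{good}, $F=G$ is pretilting.

(2) $\Rightarrow$ (1). The functor $\otimes_RF:D^b(\fmod R)\to D^b(X)$ has the right adjoint $\mathbb R\Hom(F,\bullet)$.
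It is fully faithful with image $\langle A\rangle$, because $\mathbb R\Hom(F,A)=k$.

(1) $\Rightarrow$ (3). Let $\Phi$ be the right adjoint of the inclusion, and let $x$ be a smooth point of $X$.
By (D2), the functor $\Hom(\Phi(\bullet),\cO_x)^*$ is isomorphic to $\Hom(W,\bullet)$ for a perfect complex $W$.
It vanishes on $A^\perp$, so $W\in\langle A\rangle$.
Moreover $\mathbb R\Hom(W,A)$ is non-zero and concentrated in degree $0$.
Therefore the top cohomology sheaf of $W$ is $\mathcal H^0(W)$, and $\Ext^1(\mathcal H^0(W),A)\subset\Ext^1(W,A)=0$.
So $\cC_X$ has a non-zero projective object, and $\dim R<\infty$.

Let $\mathcal H^{-m}(W)$ be the lowest cohomology sheaf, and choose an injection $\iota:A\to\mathcal H^{-m}(W)$.
At a point $P$, represent $W$ by a bounded complex $(W^i,\partial)$ of free $S$-modules.
The cohomology modules are reflexive, hence so are all cycles and boundaries.
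The module $W^{-m}/\partial W^{-m-1}$ is an extension of two reflexive modules and has finite projective dimension, so it is free.
We may thus assume that the complex starts in degree $-m$.
Then $\iota$ embeds $A_P$ in $W^{-m}$.
The cokernel is an extension of $\partial W^{-m}$ by $(\operatorname{Coker}\iota)_P$, so it is reflexive.
Hence $A_P$ is either free or the direct sum of a syzygy and a free module.

Next we prove (\ref{H2}), by an argument in the spirit of \cite{KO}.
If it fails, there is a non-zero map $A|_U\to A\otimes\omega_U$.
By the local form of $W$, the lowest cohomology sheaf of $W\otimes^{\mathbb L}\omega_X$ lies in degree $-m$ and is reflexive.
Composing with $\iota$ and extending from $U$, we get a non-zero element of
\[
\Hom(A,W\otimes^{\mathbb L}\omega_X[-m])=\Ext^{m+2}(W,A)^*=0,
\]
a contradiction.
By Lemma \ref{bound} we also have $H^1(\sEnd A)=0$.

The map $\iota$ induces a map $\sExt^m(W,A)\to\sEnd A$, which is surjective on $U$.
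Let $\mathcal J$ be its image.
The group $H^1(\sExt^m(W,A))$ is a subquotient of $\Ext^{m+1}(W,A)=0$, and the kernel of the map has no $H^2$ by Lemma \ref{glue}.
So $H^1(\mathcal J)=0$, and $\sEnd A/\mathcal J$ has length at most $\dim\End(A)=1$.
Every element of $\mathcal J_P$ factors through the free module $W^{-m}$. Hence
\[
\sum_P\dim\underline{\End}(A_P)\le1.
\]
Thus $A$ is locally free except possibly at one point, where $A_P=B\oplus S^f$ for a syzygy $B$ with $\underline{\End}(B)=k$.
Propositions \ref{rational} and \ref{curve} show that $\rank B=1$, and Proposition \ref{cyclic} completes the proof.
\end{proof}

Kawamata also allows $F$ to be {\em dual free} at some points, i.e., a direct sum of copies of $\omega_X$.
This leads to no further singularities.

\begin{Cor}\label{necessary}
Let $X$ be a normal projective surface with $H^2(\cO_X)=0$, and let $A$ be a divisorial sheaf.
Suppose that $1<\dim R<\infty$, and that $F$ is locally free or dual free at each point.
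Then $H^1(\cO_X)=0$, and there is exactly one point $P$ at which $A$ is neither invertible nor dual invertible.
It is a cyclic quotient singularity, and $A_P$ is the ideal of a coordinate axis.

For a smoothing $\cX$, the exceptional summands $E_i$ of $\cF|_Y$ are mutually orthogonal if and only if $\cX$ is $\mathbf Q$-Gorenstein at $P$.
In that case $P$ has type $\frac1{r^2s}(1,ars-1)$ with $r\ge1$ and $(r,a)=1$.
\end{Cor}

\begin{proof}
We have $H^1(\cO_X)=0$ by Lemma \ref{bound}.
Since $\Ext^1(A,A)\ne0$, there is a point $P$ at which $A$ is neither invertible nor dual invertible.
If $F_P$ is free, then an injection $A\to F$ shows that $A_P$ is a syzygy, and Proposition \ref{cyclic} applies.

If $F_P$ is dual free, put $A'=\sHom(A,\omega_X)$.
The functor $\sHom(\bullet,\omega_X)$ is an exact anti-equivalence between the iterated extensions of $A$ and those of $A'$.
It takes an injective object to a projective one, so the parameter algebra of $A'$ is finite dimensional.
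The dual of $F\to A$ shows that $A'_P$ is a syzygy.
Hence $A'_P=\cO(-C)$ for an axis $C$ of a cyclic quotient singularity, and $A_P=\cO(K+C)$ is the ideal of the other axis.
It is then a syzygy by Lemma \ref{horseshoe}, so the uniqueness of $P$ follows from Proposition \ref{cyclic} in all cases.

Now $(*)$ holds with $\Sigma=\{P\}$.
The $E_i$ are orthogonal exactly when the Euler form is symmetric, so Theorem \ref{main} (4) gives the criterion.
The last assertion is \cite{KSB}, Proposition 3.10.
\end{proof}

\section{Examples}

In the first three examples $H^{>0}(\cO_X)=0$, $\Sigma=\{P\}$, and $A_P$ is the ideal of a smooth curve $C$.

\subsection{Kawamata's theorem}

Let $\cX$ be a $\mathbf Q$-Gorenstein smoothing of $\frac1{r^2s}(1,ars-1)$.
After a base change it has the local form
\[
\Big\{xy=\prod_{i=1}^s(z^r-h_i(t))\Big\}\subset\tfrac1r(1,-1,a,0),
\]
and we take $C=\{x=z=t=0\}$ (\cite{K2}, \S5).
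We may assume that the product splits into linear factors in $z$.
The class group of the index $1$ cover is generated by the $rs$ planes in $\{x=0\}$, and the only relation is that their sum is zero.
Hence $\Cl(\cX,P)$ is generated by the divisors $\mathcal D_i=\{x=z^r-h_i(t)=0\}$, with the single relation $r\sum\mathcal D_i=0$.
Since $\mathcal D_i|_X=rC$, the elements $(r,-\mathcal D_i)$ form a basis of $\Gamma$.
By Theorem \ref{main} there are $s$ orthogonal bundles $E_i$.
Their ranks $r_i$ are divisible by $r$ and satisfy $\sum r_i^2=1/\epsilon=r^2s$.
So all $r_i=r$, and we recover the main theorem of \cite{K2}.

\subsection{Du Val singularities}

Let $\tilde C$ meet transversally a curve of the minimal resolution which has coefficient $1$ in the fundamental cycle.
Then $d_P$ is the corresponding diagonal entry of the inverse Cartan matrix.
We get $\epsilon=0$ for the end of the long arm of $D_n$, $\epsilon=-1/3$ for $E_6$, and $\epsilon=-1/2$ for $E_7$.
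In each case $R$ is infinite dimensional, and $\cC_Y$ is a hereditary category of vector bundles with symmetric Euler form.
The singularity $E_8$ contains no smooth curve, but Theorem \ref{main} applies to its maximal ideal.

\subsection{Milnor number zero}

Suppose that $P$ is rational, is the only singular point, and has Milnor number $0$ in $\cX$.
By Remark \ref{Milnor}, all $\xi(E)$ vanish.
Theorem \ref{main} gives a stable bundle $E$ on $Y$, of some rank $n$, which degenerates to $A^{\oplus n}$ and satisfies
\[
\Ext^2(E,E)=0,\qquad\dim\Ext^1(E,E)=1+n^2(d_P-1).
\]
It is exceptional exactly when $C$ is an axis of a Wahl singularity, which is the case treated in \cite{H}.
For a singularity which is not a quotient, take a $(-4)$-curve meeting three $(-3)$-curves (\cite{W}), and let $\tilde C$ meet one of the latter.
Then $d_P=\frac23+\frac{10}{27}$, and $E$ moves in a smooth moduli space of dimension $1+n^2/27$.

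\subsection{Failure of flatness}

Some condition on $A$ is needed in Theorem \ref{main} (2).
Let $X=\mathbf P(1,1,4)$ and $A=\cO_X(1)$.
At the vertex there is an exact sequence $0\to\cO(3)\to\cO^2\to\cO(1)\to0$.
So the local group $\Ext^1(A_P,A_P)$ is the cokernel of the surjection $\cO(1)^2\to\cO(2)$.
Hence $R=k$.
But $c_1(A)\cdot K_X=-3/2$ is not an integer, so $A$ does not extend flatly to the $\mathbf Q$-Gorenstein smoothing $\mathbf P^2$.

\end{document}
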